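\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\GL}{GL}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\und}{\underline}
\def\tm#1{\item[{\rm (#1)}]}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\title{A short proof of schurity of some dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group is a \emph{Schur} group if all its $S$-rings come from permutation groups. Ryabov proved that the dihedral group of order~$2p$ is Schur when the prime $p$ is a Fermat prime or equals $4q+1$ with $q$ prime. We give a short proof of this theorem that uses only textbook facts and no computer calculations. Its main step does not depend on the form of~$p$: we list the $S$-rings over the dihedral group of order~$2p$ for every odd prime~$p$, and find that only those defined by difference sets can be nonschurian.
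\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\Gamma$ a permutation group on $G$ containing the right translations. Schur~\cite{Schur} observed that the orbits of the stabilizer of the identity in $\Gamma$ span a subring of $\Z G$. The notion of an \emph{$S$-ring} axiomatizes such subrings, and an $S$-ring that does come from some $\Gamma$ is called \emph{schurian}. Following P\"oschel~\cite{Po}, one calls $G$ a \emph{Schur} group if it has no other $S$-rings.

The abelian Schur groups have now been determined (see~\cite{Ry2} and the references there). For nonabelian groups, most known results are negative~\cite{MP,PV}. For example, Ponomarenko and Vasil'ev~\cite{PV} attached an $S$-ring $\cA(D)$ over the dihedral group $D_{2p}$ of order~$2p$ to each difference set $D$ in the cyclic group $C_p$ of prime order~$p$. They deduced that $D_{2p}$ is not Schur if $p>11$ and $p\equiv 3\bmod 4$. Our subject is the following positive result of Ryabov~\cite[Theorem~1.3]{Ry}, which provides a conjecturally infinite family of nonabelian Schur groups.

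\begin{theo}\label{main1}
Let $p$ be a Fermat prime, or a prime equal to $4q+1$ for some prime~$q$. Then $D_{2p}$ is a Schur group.
\end{theo}

The proof in~\cite{Ry} goes through the possible sizes of basic sets, using the factorization of $p-1$. It depends on Wielandt's theorem on primitive $S$-rings over dihedral groups (see~\cite{Wi}), schurity of $C_{2p}$~\cite{EKP}, a result on triple intersection numbers of Paley graphs~\cite{BM}, a multiplier theorem of Gordon and Schmidt~\cite{GS}, Dickson's formulas for cyclotomic numbers~\cite{Di}, and a computer enumeration for small primes~\cite{Ziv}. We need none of these. We quote only Schur's theorem on multipliers and standard properties of cyclotomic integers.

The argument has two independent parts. The first applies to all odd primes and, as far as we know, is new.

\begin{theo}\label{main2}
Let $p$ be an odd prime. Every $S$-ring over $D_{2p}$ is schurian or equals $\cA(D)$ for a nontrivial difference set $D$ in~$C_p$.
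\end{theo}

The idea is to reduce the $S$-ring modulo~$p$. In the main case, one multiplication in the group algebra produces a polynomial
$$f(x)=\sum_{y\in D}(x-y)^m$$
that takes as few values on $\F_p$ as its degree allows. Such a polynomial takes some value exactly once. This gives a basic set consisting of a single involution, and the remaining basic sets are then obvious.

Polynomials with minimal value sets were described by Carlitz, Lewis, Mills, and Straus~\cite{CLMS}; we prove the special case we need. Polynomials over $\F_p$ have also been used to prove Burnside's theorem on groups of prime degree~\cite{DKM,Mu}. Apart from~\cite{Ry}, the work closest to ours is that of Sharafdini and Hirasaka~\cite{SH} on coherent configurations with two fibers of the same prime size. In that more general setting, their Theorem~1.2 gives the analogue of our one-element basic set by counting, under arithmetic conditions on the valency. Those conditions hold for the primes of Theorem~\ref{main1}, but not for all primes.

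The form of $p$ matters only in the second part, which is~\cite[Theorem~1.4]{Ry} with the case $p=13$ included. Here we identify $C_p$ with the additive group of~$\F_p$.

\begin{theo}\label{main3}
Let $p$ be as in Theorem~\ref{main1} and $D$ a nontrivial difference set in~$\F_p$. Then $p=13$, and some map $x\mapsto ux+v$ with $u\neq 0$ takes $D$ or its complement to $\{0,1,3,9\}$.
\end{theo}

Section~2 fixes the notation for $S$-rings. Theorem~\ref{main3} is proved in Section~3, and the lemma on polynomials in Section~4. In Section~5 we list the $S$-rings over $D_{2p}$ and deduce Theorems~\ref{main2} and~\ref{main1}. Section~6 comments on other primes.

\section{$S$-rings}

Let $G$ be a finite group with identity $e$, and put $G^\#=G\setminus\{e\}$. For $X\subseteq G$, write $\und{X}$ for the sum of the elements of $X$ in the group ring. A subring $\cA$ of $\Z G$ is an \emph{$S$-ring} if it is spanned by the elements $\und{X}$, where $X$ runs over a partition of $G$ that has $\{e\}$ as a class and is preserved by $X\mapsto X^{-1}$. The classes are the \emph{basic sets}, and their unions are the \emph{$\cA$-sets}.

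For a prime $r$, let $\F_r\cA$ be the image of $\cA$ in $\F_rG$. This subalgebra consists of all elements whose coefficients are constant on each basic set. Thus the support of an element of $\cA$ or $\F_r\cA$ is an $\cA$-set. In particular, a product of $\cA$-sets is an $\cA$-set, and so is the subgroup generated by an $\cA$-set. If $\{s\}$ is a basic set, then right multiplication by $s$ permutes the $\cA$-sets, and hence the basic sets.

An \emph{automorphism} of $\cA$ is a permutation $\gamma$ of $G$ such that $y^\gamma(x^\gamma)^{-1}$ and $yx^{-1}$ lie in the same basic set for all $x,y\in G$. The group $\aut(\cA)$ of automorphisms contains the right translations, and its stabilizer $\aut(\cA)_e$ preserves each basic set. So $\cA$ is schurian as soon as $\aut(\cA)_e$ is transitive on each basic set.

\begin{lemm}\label{prime}
The basic sets of an $S$-ring over a group $A$ of prime order are the orbits of a subgroup of $\aut(A)$.
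\end{lemm}

\begin{proof}
Schur's theorem on multipliers~\cite[Theorem~23.9(a)]{Wi} says that in an $S$-ring over an abelian group, the maps $x\mapsto x^t$ with $t$ coprime to the group order permute the basic sets. Here these maps form the abelian group $\aut(A)$, which is regular on~$A^\#$. Hence the basic sets in $A^\#$ are the orbits of their common stabilizer.
\end{proof}

\section{Difference sets}

Let $p$ be an odd prime. A set $D\subseteq\F_p$ of size $k$ is a \emph{difference set} if every nonzero element can be written as $x-y$ with $x,y\in D$ in the same number $\lambda$ of ways. It is \emph{nontrivial} if $2\leq k\leq p-2$. Both properties are preserved by complementation and by the maps $x\mapsto ux+v$ with $u\neq 0$. Put $n=k-\lambda$. Counting differences gives
\begin{equation}\label{count}
k(k-1)=\lambda(p-1),\qquad n=\frac{k(p-k)}{p-1},
\end{equation}
so $1<n<p$ when $D$ is nontrivial.

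Let $\zeta$ be a primitive complex $p$th root of unity. For $t\in\F_p^\times$, let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$ of $\Q(\zeta)$. We use the following standard facts (see~\cite[Chapters~6, 13, 14]{IR}).
\begin{enumerate}
\tm{a} The ring of integers of $\Q(\zeta)$ is $\Z[\zeta]$. The $p$ powers of $\zeta$ have sum~$0$, and any $p-1$ of them form a $\Z$-basis of $\Z[\zeta]$.
\tm{b} For a prime $r\neq p$, the ideal $r\Z[\zeta]$ is a product of distinct prime ideals, each fixed by~$\sigma_r$.
\tm{c} An element of $\Z[\zeta]$ whose conjugates all have absolute value~$1$ equals $\pm\zeta^j$ for some~$j$.
\tm{d} If $p\equiv 1\bmod 4$, then $\theta=\sum_{x\in\F_p}\zeta^{x^2}$ satisfies $\theta^2=p$, and $\sigma_t(\theta)=-\theta$ for every nonsquare~$t$.
\end{enumerate}
Put $\alpha=\sum_{x\in D}\zeta^x$. The definition of a difference set gives $\alpha\bar\alpha=n$. The next lemma and its method of proof are classical (cf.~\cite{Tu} and~\cite[Chapter~VI]{BJL}).

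\begin{lemm}\label{mult}
Let $D$ be a nontrivial difference set in $\F_p$.
\begin{enumerate}
\tm{1} Every prime divisor of $n$ has odd order greater than~$1$ in $\F_p^\times$.
\tm{2} If $\sum_{x\in D}x=0$ and $t\in\F_p^\times$ is a power of each prime divisor of $n$, then $tD=D$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $r$ be a prime divisor of $n$. Since $1<r<p$, it is a nonidentity element of $\F_p^\times$. If its order is even, then complex conjugation $\sigma_{-1}$ is a power of $\sigma_r$ and so fixes every prime ideal dividing~$r$. Each of these ideals divides $\alpha\bar\alpha$, and therefore divides~$\alpha$. By~(b), $r$ divides~$\alpha$. This is impossible because $\alpha$ is a nonempty sum of distinct elements of a $\Z$-basis.

(2) Every prime ideal dividing $\alpha$ divides $n$, so it is fixed by $\sigma_t$. Hence $\sigma_t(\alpha)/\alpha\in\Z[\zeta]$. All conjugates of $\alpha$ have absolute value $\sqrt n$, so $\sigma_t(\alpha)=\pm\zeta^j\alpha$ by~(c). The homomorphism $\Z[\zeta]\to\F_p$ with $\zeta\mapsto 1$ sends both $\alpha$ and $\sigma_t(\alpha)$ to $k\neq 0$, so the sign is~$+$. Now (a) gives $tD=D+j$. Summing the elements on both sides, we get $0=kj$, and hence $j=0$ in~$\F_p$.
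\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Taking the complement and translating if necessary, we may assume that $k<p/2$ and $\sum_{x\in D}x=0$. Since $n>1$, Lemma~\ref{mult}(1) shows that $p-1$ is not a power of~$2$. So $p=4q+1$ with $q$ an odd prime, and every prime divisor of $n$ generates the subgroup $H$ of order $q$ in~$\F_p^\times$. By Lemma~\ref{mult}(2), $D\setminus\{0\}$ is a union of cosets of~$H$. Moreover, $k\leq 2q$, and $k\neq 2q$ because $4q$ divides $k(k-1)$. After scaling, we therefore have $D=H$ or $D=H\cup\{0\}$.

Put $c=-1$ in the first case and $c=3$ in the second. Eq.~\eqref{count} and the fact that the nonzero squares form the disjoint union $H\cup(-H)$ give
$$16n=3p+c^2,\qquad \alpha+\bar\alpha=\frac{\theta+c}{2}.$$
Hence $\delta=\alpha-\bar\alpha$ satisfies
$$\delta^2=(\alpha+\bar\alpha)^2-4n=\frac{c\theta-p}{2}.$$
Let $\tau=\sigma_t$ for a primitive root $t$. Then $\tau(\theta)=-\theta$, and $\tau^2(\delta)=-\delta$ because $t^2\in -H$. So $y=\delta\,\tau(\delta)/\theta$ is fixed by $\tau$, that is, $y$ is rational. Also,
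$$y^2=\frac{(c\theta-p)(-c\theta-p)}{4p}=\frac{p-c^2}{4}.$$
The right-hand side is an integer, and hence so is~$y$. If $c=-1$, then $q=y^2$ is not prime. Thus $c=3$, $p=4y^2+9$, and $q=y^2+2$. As $3$ does not divide $p$, it does not divide $y$, so it divides~$q$. Therefore $q=3$, $p=13$, and $D=\{0,1,3,9\}$.
\end{proof}

The equation $p=4y^2+c^2$ obtained above is the known condition of Chowla and Lehmer for biquadratic residue difference sets (see~\cite{Le}).

\section{Polynomials with few values}

The following lemma is a consequence of the results of~\cite{CLMS}. Differentiating an identity such as Eq.~\eqref{product} below is the usual method in that subject.

\begin{lemm}\label{values}
Let $p=dm+1$ be a prime, where $d\geq 2$. If $f\in\F_p[x]$ has degree~$m$ and takes at most $d+1$ values on $\F_p$, then it takes some value exactly once.
\end{lemm}

\begin{proof}
This is clear for $m=1$, so let $m\geq 2$. No value is taken more than $m$ times, and $dm<p$. Hence there are exactly $d+1$ values $c_0,\ldots,c_d$. Since $d+1<p$, we can add a constant to $f$ so that $c_0+\cdots+c_d=0$. The product of the polynomials $f-c_i$ vanishes on $\F_p$, so
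\begin{equation}\label{product}
\prod_{i=0}^{d}(f-c_i)=(x^p-x)g,\qquad \deg g=m-1.
\end{equation}
The left-hand side differs from $f^{d+1}$ by a polynomial of degree at most $(d-1)m$. Also $\deg(xg)=m\leq(d-1)m$. Therefore
$$f^{d+1}=x^pg+h,\qquad \deg h\leq (d-1)m.$$
Substituting this into the identity $f\cdot(f^{d+1})'=(d+1)f'\cdot f^{d+1}$, we obtain
$$x^p\bigl(fg'-(d+1)f'g\bigr)=(d+1)f'h-fh'.$$
The right-hand side has degree less than $dm<p$. So both sides vanish, and $g$ divides~$fg'$.

As $\deg g<p$, a root of $g$ of multiplicity $\mu$ in the algebraic closure has multiplicity exactly $\mu-1$ in~$g'$. Hence every root of $g$ is a root of~$f$. If $c_i\neq 0$, it follows that $f-c_i$ is coprime to $g$, and so divides $x^p-x$ by Eq.~\eqref{product}. Thus each nonzero value is taken exactly $m$ times. Choose $d$ nonzero values. They account for $p-1$ points, so the remaining value is taken once.
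\end{proof}

\section{Schurity of $D_{2p}$}

In this section $p$ is any odd prime, $G=D_{2p}$, $A=\langle a\rangle$ is the subgroup of order $p$, and $\cA$ is an $S$-ring over~$G$. The letter $b$ denotes an element of $G\setminus A$, which we are free to choose. Every such element is an involution inverting~$A$. Difference sets are carried from $\F_p$ to $A$ by $x\mapsto a^x$.

\begin{theo}\label{classification}
For a suitable choice of $b$ and of $K\leq\aut(A)$, the basic sets of $\cA$ other than $\{e\}$ are given by one of the following lists, where $X$ runs over the orbits of $K$ on~$A^\#$:
\begin{enumerate}
\tm{1} $G^\#$;
\tm{2} $\{b\}$ and the sets $X\cup Xb$, where $X=X^{-1}$ for all $X$;
\tm{3} $Ab$ and the sets $X$;
\tm{4} $\{b\}$, the sets $X$, and the sets $Xb$;
\tm{5} $A^\#$, $Db$, and $(A\setminus D)b$, where $D$ is a nontrivial difference set in $A$.
\end{enumerate}
\end{theo}

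The $S$-ring of type~(5) is the one denoted by $\cA(D)$. The theorem is the union of the next two lemmas. In both we use that
\begin{equation}\label{frob}
\und{X}^{\,p}=\sum_{x\in X}x^p=|X|e\quad\text{in }\F_pG\qquad\text{for every }X\subseteq A.
\end{equation}
Taking powers modulo a prime in this way goes back to Schur and Wielandt~\cite[\S 23]{Wi}.

\begin{lemm}\label{first}
If $A$ is not an $\cA$-set, then $\cA$ is of type~$(1)$ or~$(2)$.
\end{lemm}

\begin{proof}
A nonempty subset of $A^\#$ generates $A$, so
\begin{equation}\label{none}
A^\#\text{ contains no nonempty $\cA$-set.}
\end{equation}
Write a basic set $T\neq\{e\}$ as $X\cup Db$ with $X,D\subseteq A$. By~\eqref{none}, $D\neq\varnothing$. So $T$ contains an involution, and hence $T=T^{-1}$. Thus $X=X^{-1}$, and $\und{X}$ is central in~$\Z G$.

Suppose that $\cA$ is not of type~(1). Then at least two basic sets meet $Ab$, so $0<|D|<p$. By Eq.~\eqref{frob} and centrality of $\und{X}$,
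$$(\und{D}b)^p=\und{T}^{\,p}-|X|e\in\F_p\cA.$$
The coefficients of this element have sum $|D|^p\neq 0$, and $p$ is odd. So its support $Y$ is a nonempty $\cA$-set inside~$Ab$. The $\cA$-set $YY^{-1}$ lies in $A$, and \eqref{none} forces $|Y|=1$. From now on, choose $b$ so that $Y=\{b\}$.

Let $T=X\cup Db$ be any basic set other than $\{e\}$ and $\{b\}$, so that $X,D\subseteq A^\#$. The set $Tb=D\cup Xb$ is also basic, so $\und{D}$ is central too. In $\F_2G$ we get
$$\und{T}^{\,2}=\und{X}^{\,2}+\und{D}^{\,2}=\sum_{x\in X}x^2+\sum_{x\in D}x^2.$$
By~\eqref{none}, this element is zero. Since squaring permutes $A^\#$, we conclude that $D=X$ and $T=X\cup Xb$.

The sets $X$ obtained in this way, together with $\{e\}$, partition $A$. For any two classes $X_1$ and $X_2$ of this partition,
$$2\,\und{X_1}\cdot\und{X_2}\,(e+b)=\und{X_1}(e+b)\cdot\und{X_2}(e+b)\in\cA.$$
So the coefficients of $\und{X_1}\cdot\und{X_2}$ are constant on each class, and the partition defines an $S$-ring over~$A$. By Lemma~\ref{prime}, $\cA$ is of type~(2).
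\end{proof}

\begin{lemm}\label{second}
If $A$ is an $\cA$-set, then $\cA$ is of type~$(3)$, $(4)$, or~$(5)$.
\end{lemm}

\begin{proof}
By Lemma~\ref{prime}, the basic sets in $A$ are the orbits of some $K\leq\aut(A)=\F_p^\times$. Put $m=|K|$ and $d=(p-1)/m$, so that there are $d+1$ of them. If $Ab$ is a basic set, then $\cA$ is of type~(3). If $Ab$ contains a one-element basic set, take it to be~$\{b\}$. Then multiplication by $b$ permutes the basic sets, and $\cA$ is of type~(4). Assume that neither case occurs, and fix a basic set $Db\subsetneq Ab$.

By Eq.~\eqref{frob}, $\und{D}b$ is invertible in $\F_pG$. Multiplication by it therefore embeds the space of elements of $\F_p\cA$ supported on $Ab$ into the space of those supported on~$A$. Comparing dimensions, we see that $Ab$ contains at most $d+1$ basic sets.

The function $x\mapsto x^m$ on $\F_p$ is constant on the orbits of $K$. Hence $\F_p\cA$ contains $\sum_x x^ma^x$, and also
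$$\Bigl(\sum_{x\in\F_p}x^ma^x\Bigr)\und{D}b=\sum_{x\in\F_p}f(x)\,a^xb,\qquad\text{where}\quad f(x)=\sum_{y\in\F_p:\ a^y\in D}(x-y)^m.$$
The coefficients of this element are constant on basic sets. So $f$ takes at most $d+1$ values and, by our assumption, takes none of them exactly once. Moreover, $\deg f=m$, since the coefficient of $x^m$ is $|D|\neq 0$. Lemma~\ref{values} now shows that $d=1$.

Thus the basic sets are $\{e\}$, $A^\#$, $Db$, and $(A\setminus D)b$. The coefficients of $\und{D}\cdot\und{D^{-1}}=(\und{D}b)^2\in\cA$ are constant on $A^\#$, so $D$ is a difference set. It is nontrivial because both $D$ and $A\setminus D$ have at least two elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We check that $\aut(\cA)_e$ is transitive on each basic set for types (1)--(4) of Theorem~\ref{classification}. For type~(1), $\aut(\cA)=\sym(G)$. For the other three types, extend the elements of $K$ to automorphisms of $G$ fixing~$b$. They preserve each basic set, so they belong to $\aut(\cA)_e$. Their orbits are $\{e\}$, $\{b\}$, and the sets $X$ and $Xb$. This settles type~(4).

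For type~(3), take the permutation that fixes $A$ pointwise and acts on $Ab$ by $x\mapsto xa$. It preserves $yx^{-1}$ when $x$ and $y$ lie in the same coset of $A$, and otherwise keeps $yx^{-1}$ in the basic set~$Ab$. So it belongs to $\aut(\cA)_e$, and its powers act transitively on~$Ab$.

For type~(2), put $B=\{e,b\}$ and take the transposition of $z$ and $bz=z^{-1}b$, where $z\in A^\#$. It preserves $yx^{-1}$ when $Bx=By$, and otherwise keeps $yx^{-1}$ in $Byx^{-1}B$. Since $X\cup Xb=BXB$, it belongs to $\aut(\cA)_e$. Together with $K$, these transpositions generate a group transitive on each set $X\cup Xb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorems~\ref{main2} and~\ref{main3}, only the $S$-rings $\cA(D)$ with $p=13$ remain. Replacing $D$ by its complement and choosing $a$ and $b$ suitably, we may assume that $D=\{e,a,a^3,a^9\}$.

We use Singer's model of the projective plane of order~$3$, whose points and lines are the subspaces of dimension $1$ and $2$ of $\F_{27}$ over~$\F_3$. Let $\omega\in\F_{27}$ satisfy $\omega^3=\omega+1$. Then $\omega^9=\omega-1$ and $\omega^{13}=\omega(\omega+1)(\omega-1)=1$. So $a^i\mapsto\F_3\omega^i$ identifies $A$ with the set of points, and $D$ with the line spanned by $1$ and~$\omega$. The $13$ translates of $D$ are then all the lines. Identify $a^jb$ with the line $Da^{-j}$. The quotient $a^jb\cdot a^{-i}=a^{i+j}b$ lies in $Db$ exactly when the point $a^i$ is on this line. Hence $\GL_3(3)$, acting on points and lines, induces automorphisms of~$\cA(D)$. The stabilizer of the point $e$ is transitive on the other points, on the lines through $e$, and on the lines missing~$e$. These are the basic sets $A^\#$, $Db$, and $(A\setminus D)b$, so $\cA(D)$ is schurian.
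\end{proof}

\section{Further discussion}

Ryabov~\cite[Section~8.2]{Ry} left open whether Theorem~\ref{main1} extends to other primes. By Theorem~\ref{main2}, it extends to every odd prime $p$ for which $C_p$ has no nontrivial difference set. For example, take $k<p/2$ in Eq.~\eqref{count}. For $p=41$, a nontrivial difference set would have $(k,n)=(16,10)$. For $p=61$, it would have $(k,n)=(16,12)$, $(21,14)$, or $(25,15)$. Lemma~\ref{mult}(1) excludes all four pairs, since $2^{10}\equiv-1\bmod 41$ and $2^{30}\equiv 3^5\equiv-1\bmod 61$. So $D_{82}$ and $D_{122}$ are Schur groups.

In general, $\cA(D)$ is schurian exactly when the design formed by the translates of $D$ is $2$-transitive, flag-transitive, and antiflag-transitive~\cite[Lemma~5.2]{PV}. Hence $D_{2p}$ is Schur if and only if every nontrivial difference set in $C_p$ gives such a design. We have not proved that this holds for infinitely many primes.

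\end{document}
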